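\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}

\newcommand{\loc}{{\rm loc}}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}

\begin{document}

\title[Stochastic equations with form-bounded drift]{Stochastic equations with time-dependent form-bounded drift: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{60H10, 47D07 (primary), 35K10 (secondary)}
\keywords{Stochastic equations, form-bounded drifts, Feller processes, heat equation}

\begin{abstract}
We give a short proof of the theorem of Kinzebulatov and Madou on weak existence, conditional uniqueness and the Feller property for stochastic equations whose time-dependent drift has form-bound $\delta<d^{-2}$. It rests on the scalar $L^q$ energy inequality for the heat equation, averaged over directions. Neither Moser iterations nor gradient bounds for the equation with drift are used. A variant of one step extends the theorem to $\delta<4d^{-2}$.
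\end{abstract}

\maketitle

\section{Introduction}

This paper concerns weak solutions of the stochastic equation
\begin{equation}
\label{sde}
\tag{SE}
X_t=x-\int_0^t b(r,X_r)dr+\sqrt2\,W_t, \qquad x\in\R^d,\quad d\geq3,
\end{equation}
driven by a Brownian motion $W_t$ in $\R^d$. The drift $b$ may be locally unbounded in time and in space.

Drifts that are subcritical with respect to the parabolic scaling were treated by Portenko \cite{P} and Krylov-R\"ockner \cite{KR}, and drifts in critical Lebesgue classes by Beck-Flandoli-Gubinelli-Maurelli \cite{BFGM} and R\"ockner-Zhao \cite{RZ}. Kinzebulatov-Madou \cite{KM}, continuing the work of Kovalenko-Sem\"enov \cite{KS}, reached the following larger class.

\begin{definition}
A Borel function or vector field $b$ with $|b|\in L^2_{\loc}([0,\infty[\times\R^d)$ is \emph{form-bounded} with form-bound $\delta>0$, written $b\in\mathbf F_\delta$, if there is $0\leq g=g_\delta\in L^1_{\loc}([0,\infty[)$ such that, for a.e.\,$t$,
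\begin{equation}
\label{fb}
\|b(t)\varphi\|_2^2\leq\delta\|\nabla\varphi\|_2^2+g(t)\|\varphi\|_2^2\qquad\text{for all }\varphi\in W^{1,2}.
\end{equation}
\end{definition}

In \cite{KM} this inequality is integrated in time. That is the same condition: test it on products $\chi(t)\varphi(x)$, with $\varphi$ in a countable subset of $C_c^\infty$ dense in $W^{1,2}$. The model example is $b(x)=\sqrt\delta\,\frac{d-2}{2}|x|^{-2}x$. It also shows that $\delta$ has to be restricted, since for large $\delta$ no solution starts at the origin \cite{BFGM}.

Our purpose is to give a simple proof of the main result of \cite{KM}. In short, it reads as follows; Theorem \ref{thm1} contains the full statement.

\begin{theorem*}
If $b\in\mathbf F_\delta$ with $\delta<d^{-2}$, then \eqref{sde} has, for each initial point, exactly one weak solution satisfying Krylov-type bounds. These solutions form a Feller process.
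\end{theorem*}

\subsection*{Existing results}
The proof in \cite{KM} has two substantial parts. One is a weighted $L^q$ bound on the gradients of solutions of the equation with drift, obtained with the test function $-\nabla\cdot(|\nabla u|^{q-2}\nabla u)$ of \cite{KS}. The other is a Moser-type iteration, imported from \cite{Ki1}, which produces the Feller evolution family. Kinzebulatov-Sem\"enov \cite{KiS2} refined both parts and relaxed the condition on $\delta$. The same two tools are used in the recent paper \cite{BK}.

Kinzebulatov \cite{Ki3} replaced the iteration by a Duhamel series and covered a larger Morrey class of drifts. His argument relies on Adams-type estimates and on parabolic Riesz transforms. It requires a smaller $\delta$ and an exponent $q>d+1$ in the Krylov-type bound, so it does not give Theorem \ref{thm1}; see the survey \cite{Ki4}. Luo-Zhao \cite{LZ} combine gradient bounds for the equation with drift and compactness. They obtain strong solutions, also for variable diffusion coefficients, for sufficiently small $\delta$ and with a different uniqueness class. Existence alone holds for all $\delta<4$, by De Giorgi's method \cite{KiS1}.

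\subsection*{About the proof}
Let $G=(-\partial_t-\Delta)^{-1}$. The proof has two ingredients.

(a) \emph{The operator $b\cdot\nabla G$ is a strict contraction in a weighted $L^q$ space} (Theorem \ref{thm2}). A directional derivative of $GF$ solves a scalar heat equation. The usual energy inequality bounds it with a constant arbitrarily close to $q\sqrt\delta/2$. To recover the gradient we average over directions. For $q\geq d$ this costs a factor less than $2$, because the mean of $|\nu_1|^d$ over the unit sphere equals $2^{1-d}$. This gives the whole range $d<q<\delta^{-1/2}$ of \cite{KM}.

(b) \emph{Uniqueness implies convergence.} By It\^o's formula, the occupation measure of a solution, viewed as a linear functional, satisfies an equation involving $1+b\cdot\nabla G$. Hence (a) gives both the Krylov-type bound and uniqueness. The bound gives tightness. Uniqueness then forces the approximating laws to converge even when their initial points vary, and this yields the Feller property and the convergence in the $\sup$-norm. No modulus of continuity of solutions of the parabolic equation has to be estimated.

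The idea of inverting $1+b\cdot\nabla G$ in a space weighted by a power of $|b|$ is Kinzebulatov's. The closest earlier works are \cite{Ki2}, where the elliptic analogue of (a) is proved with the test function of \cite{KS}, and \cite{Ki3}. Step (b) is the classical scheme of Stroock-Varadhan \cite{SV}. For its use with singular drifts see Bass-Chen \cite{BC}, and Kinzebulatov-Yue \cite{KY}, who also regard occupation measures as functionals on weighted spaces. Energy estimates for individual partial derivatives appear in \cite{BFGM}, and an auxiliary direction variable appears in Krylov's work on strong solutions. What we add is the elementary proof of (a), with a constant good enough for (b) to deliver all of Theorem \ref{thm1}.

We use no result from these papers. Besides standard real analysis, we take for granted only It\^o's formula, the tightness criterion in $C([0,T],\R^d)$, and the classical theory of equations with bounded smooth drift.

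\subsection*{Further discussion}
1.~A slightly longer computation removes the loss caused by averaging. It extends Theorem \ref{thm1} to $\delta<4d^{-2}$, which contains the range of \cite{KiS2}. See Remark \ref{rem_range}, which is not used elsewhere.

2.~Our argument is a perturbation of the heat equation. We make no claim about discontinuous diffusion coefficients, to which the methods of \cite{BK,LZ} apply.

\subsection*{Notations}
Functions are Borel measurable. We write $\langle f\rangle:=\int_{\R^d}fdx$, $\|\cdot\|_p:=\|\cdot\|_{L^p(\R^d)}$ and $q':=q/(q-1)$. The space of continuous functions on $\R^d$ vanishing at infinity, with the $\sup$-norm, is denoted by $C_\infty$. We fix an arbitrary $T>0$ and put
$$
Q:=\,]0,T[\,\times\R^d,\qquad \mathcal D:=C_c^\infty(Q).
$$
The coordinate process on $C([0,T],\R^d)$ is $\omega_t$, and $\mathcal B_t:=\sigma(\omega_r\mid r\leq t)$.

\section{Main results}

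We begin with the objects that enter the statement.

\medskip

1.~An \emph{approximation} of $b\in\mathbf F_\delta$ is a sequence of bounded smooth vector fields $b_m$ that converge to $b$ in $L^2_{\loc}([0,\infty[\times\R^d)$ and satisfy \eqref{fb} with the same $\delta$ and with a function $g$ independent of $m$. One is constructed in Section \ref{approx_sect}.

\medskip

2.~A \emph{weak solution} of the Cauchy problem
\begin{equation}
\label{CP}
\tag{${\rm CP}_b$}
(\partial_t-\Delta+b\cdot\nabla)u=0\ \text{ on }]s,\infty[\times\R^d,\qquad u(s+)=f,
\end{equation}
is a function $u\in L^\infty_{\loc}(]s,\infty[,L^2_{\loc})$ with $|\nabla u|\in L^2_{\loc}(]s,\infty[\times\R^d)$ that solves the equation in distributions and satisfies $\langle u(t)\psi\rangle\to\langle f\psi\rangle$ as $t\downarrow s$ for all compactly supported $\psi\in L^2$.

A \emph{Feller evolution family} is a strongly continuous family $\{U^{t,s}\}_{s\leq t}$ of positivity preserving contractions of $C_\infty$ with $U^{s,s}={\rm Id}$ and $U^{t,r}U^{r,s}=U^{t,s}$. The classical solutions of (${\rm CP}_{b_m}$) define such a family, denoted by $U^{t,s}(b_m)$. The \emph{backward} family on $[0,T]$ is obtained by reversing time:
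\begin{equation}
\label{rev}
P^{s,t}(b):=U^{T-s,T-t}(\tilde b),\qquad \tilde b(t,x):=b(T-t,x).
\end{equation}

3.~A probability measure $\Pp$ on $C([0,T],\R^d)$ is a \emph{weak solution of \eqref{sde} starting at $(s,x)$} if $\omega_t=x$ for $t\leq s$ a.s., $\E\int_s^T|b(t,\omega_t)|dt<\infty$, and
$$
W_t:=\frac1{\sqrt2}\Bigl(\omega_t-x+\int_s^tb(r,\omega_r)dr\Bigr),\qquad t\in[s,T],
$$
is a Brownian motion relative to the completion of $\mathcal B_t$. By It\^o's formula, $\Pp$ then also solves the martingale problem. We denote by $\Pp^m_{s,x}$ the solution with drift $b_m$. It is Markov, and $P^{s,t}(b_m)f(x)=\E^m_{s,x}f(\omega_t)$.

\medskip

4.~Fix any $\theta>\frac d2$ and $\kappa>0$, and put
$$
\rho_x(y):=(1+\kappa|y-x|^2)^{-\theta},\qquad L:=\theta\sqrt\kappa .
$$
Then $\rho_x\leq1$, $\rho_x\in L^1$ and $|\nabla\rho_x|\leq L\rho_x$. Constants may depend on $\theta$ and $\kappa$ without mention.

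\begin{theorem}[{\cite[Theorem 2.1]{KM}}]
\label{thm1}
Let $d\geq3$, let $b\in\mathbf F_\delta$ with $\delta<d^{-2}$, and let $\{b_m\}$ be an approximation of $b$.

\smallskip

{\rm(\textit{i})} The operators $U^{t,s}(b_m)$ converge strongly in $C_\infty$, locally uniformly in $0\leq s\leq t<\infty$, to a Feller evolution family $U^{t,s}=U^{t,s}(b)$. For $f\in C_\infty$, the function $u(t):=U^{t,s}f$ is a weak solution of \eqref{CP}. For $f\in C_\infty\cap L^2$, it belongs to $C([s,\infty[,L^2)$ and is the only weak solution in this class.

\smallskip

{\rm(\textit{ii})} The backward family $P^{s,t}=P^{s,t}(b)$ is the transition family of Markov measures $\Pp_x$, $x\in\R^d$, on $C([0,T],\R^d)$; in particular, $P^{0,t}f(x)=\E_xf(\omega_t)$. Each $\Pp_x$ is a weak solution of \eqref{sde} starting at $(0,x)$. If $q\in\,]d,\delta^{-\frac12}[$ and $\mathsf f\in\mathbf F_\beta$, $\beta<\infty$, then for all Borel $h$
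\begin{equation}
\label{kr}
\E_x\int_0^T|\mathsf fh|(t,\omega_t)dt\leq c\,\bigl\|\mathsf f|h|^{\frac q2}\bigr\|_{L^2(Q)}^{\frac2q},
\end{equation}
where $c=c(d,q,\delta,g_\delta,\beta,g_\beta,T)$. The right-hand side can be replaced by $c\|\mathsf f|h|^{\frac q2}\sqrt{\rho_x}\|_{L^2(Q)}^{2/q}$.

\smallskip

{\rm(\textit{iii})} All approximations of $b$ give the same measures $\Pp_x$. Moreover, let a weak solution starting at $(0,x)$ satisfy \eqref{kr} with $\mathsf f=1$ and with $\mathsf f=b$, for some $q\in\,]d,\delta^{-\frac12}[$, some $c$ and all $h\in\mathcal D$. Then it equals $\Pp_x$.
\end{theorem}

The proof uses two estimates for the heat potential
$$
GF(t):=\int_t^Te^{(r-t)\Delta}F(r)dr,\qquad (\partial_t+\Delta)GF=-F,\quad GF(T)=0.
$$
In both of them $q>d$, the weight $w$ is either $1$ or $\rho_x$, and $V\geq1$ is a function on $Q$ such that, for some $0\leq g_V\in L^1([0,T])$ and a.e.\,$t$,
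\begin{equation}
\label{V}
\|V(t)\varphi\|_2^2\leq q^{-2}\|\nabla\varphi\|_2^2+g_V(t)\|\varphi\|_2^2,\qquad\varphi\in W^{1,2}.
\end{equation}
Given $\lambda\geq0$, we define a weighted $L^q$ norm by
$$
[F]^q:=\int_0^Te^{\Lambda(t)}\bigl\langle wV^{2-q}|F|^q\bigr\rangle dt,\qquad\Lambda(t):=\lambda\int_0^t(1+g_V)dr.
$$

\begin{proposition}
\label{prop1}
Let $w=\rho_x$. Then $|GF(s,x)|\leq C[F]$ for all bounded $F$ and all $s\in[0,T]$. The constant $C$ depends only on $d$, $q$, $T$ and an upper bound on $\int_0^Tg_Vdt$.
\end{proposition}

\begin{theorem}
\label{thm2}
There is $\lambda=\lambda(d,q,L)$ such that, for all bounded $F$,
$$
\bigl[V|\nabla GF|\bigr]\leq2^{-\frac1{2d}}\,[F].
$$
\end{theorem}

\section{Approximation}
\label{approx_sect}

Let $a_m$ equal $b$ on $\{0\leq t\leq m,\ |x|\leq m,\ |b|\leq m\}$ and vanish elsewhere. Write a space-time mollification of $a_m$ as $a_m+r_m$, and put $b_m:=(1-\frac1m)(a_m+r_m)$, as in \cite{KM}. By convexity, $|b_m|^2\leq(1-\frac1m)|b|^2+m|r_m|^2$. By the inequalities of H\"older, Sobolev and Young,
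$$
m\|r_m(t)\varphi\|_2^2\leq\frac\delta m\|\nabla\varphi\|_2^2+g_m(t)\|\varphi\|_2^2,\qquad g_m(t):=C(d,\delta,m)\|r_m(t)\|_{d+2}^{d+2}.
$$
Mollify so finely that $\int_0^\infty(g_m+\|r_m\|_2^2)dt\leq2^{-m}$. Then $\{b_m\}$ is an approximation of $b$ with $g=g_\delta+\sum_mg_m$, and $\int_0^Tg\,dt\leq1+\int_0^Tg_\delta dt$.

\section{Proof of Proposition \ref{prop1}}

For $t>s$, put $\tau:=t-s$ and $\gamma(y):=(4\pi\tau)^{-\frac d2}e^{-\frac{|y-x|^2}{4\tau}}$. Then $\gamma\leq C\tau^{-\frac d2}\rho_x$, and \eqref{V} with $\varphi=\sqrt\gamma$ gives $\langle\gamma V^2\rangle\leq C\tau^{-1}+g_V(t)$. By H\"older's inequality for the probability measure $\gamma\,dy$,
$$
\langle\gamma|F|\rangle\leq\langle\gamma V^2\rangle^{\frac12-\frac1q}\langle\gamma V^{2-q}|F|^q\rangle^{\frac1q}\leq Ck(t)\langle\rho_xV^{2-q}|F|^q\rangle^{\frac1q},
$$
where
$$
k(t):=\tau^{-\frac d{2q}-\frac12+\frac1q}+\tau^{-\frac d{2q}}g_V(t)^{\frac12-\frac1q}.
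$$
Since $q>d$, both terms lie in $L^{q'}([s,T])$, uniformly in $s$. For the first, $\frac d{2q}+\frac12-\frac1q<\frac1{q'}$. The second is the product of a function in $L^2$ and a function in $L^{2q/(q-2)}$. It remains to integrate over $[s,T]$ and apply H\"older's inequality in $t$. \qed

\section{Proof of Theorem \ref{thm2}}

It is enough to consider $F\in\mathcal D$. Indeed, a bounded $F$ with $[F]<\infty$ is the limit, a.e.\,and in $[\,\cdot\,]$, of uniformly bounded $F_n\in\mathcal D$. The kernel of $\nabla G$ is integrable, so $\nabla GF_n\to\nabla GF$ pointwise, and Fatou's lemma applies.

Fix a unit vector $\nu$ and put $z:=\nu\cdot\nabla GF$. This function is smooth, decays rapidly in $x$ together with its derivatives, and satisfies
$$
\partial_tz=-\nabla\cdot(\nabla z+F\nu),\qquad z(T)=0.
$$
Define non-negative functions $N$, $A$, $B$ of $t$ by
$$
N^2:=\langle w|z|^q\rangle,\qquad A^2:=\frac{q^2}4\langle w|z|^{q-2}|\nabla z|^2\rangle,\qquad B^2:=\frac{q^2}4\langle w|z|^{q-2}F^2\rangle .
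$$

1.~\emph{Energy inequality.} Multiply the equation by $w|z|^{q-2}z$ and integrate by parts. By the Cauchy-Schwarz inequality and $|\nabla w|\leq Lw$,
\begin{align*}
\frac1q(N^2)'&=\bigl\langle(\nabla z+F\nu)\cdot\nabla(w|z|^{q-2}z)\bigr\rangle\\
&\geq\frac{4(q-1)}{q^2}(A^2-AB)-\frac{2L}qN(A+B).
\end{align*}
Multiply by $\frac{q^2}{2(q-1)}$, and use $2AB\leq A^2+B^2$ and $q'\leq2$. We get
\begin{equation}
\label{en}
\frac{q'}2(N^2)'\geq A^2-B^2-2LN(A+B)=(A-LN)^2-(B+LN)^2.
\end{equation}

2.~\emph{Form-boundedness.} Let $\sigma>1$. We apply \eqref{V} to $\varphi=\sqrt w|z|^{\frac q2}$ and then \eqref{en}, using twice the inequality $(\alpha_1+\alpha_2)^2\leq\sigma\alpha_1^2+C_\sigma\alpha_2^2$:
\begin{align*}
q^2\langle wV^2|z|^q\rangle&\leq(A+LN)^2+q^2g_VN^2\\
&\leq\sigma(A-LN)^2+C(1+g_V)N^2\\
&\leq\sigma^2B^2+\frac{\sigma q'}2\Bigl((N^2)'+\lambda(1+g_V)N^2\Bigr),
\end{align*}
where $\lambda=\lambda(q,L,\sigma)$. The first line shows that $[Vz]<\infty$. Multiply by $e^\Lambda$ and integrate over $[0,T]$. The last bracket contributes $\int_0^T(e^\Lambda N^2)'dt=-N^2(0)\leq0$. Hence, by H\"older's inequality,
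$$
[Vz]^q\leq\frac{\sigma^2}4\int_0^Te^\Lambda\bigl\langle wV^{2-q}\,|Vz|^{q-2}F^2\bigr\rangle dt\leq\frac{\sigma^2}4[Vz]^{q-2}[F]^2,
$$
that is,
\begin{equation}
\label{dir}
[V\,\nu\cdot\nabla GF]\leq\frac\sigma2[F].
\end{equation}

3.~\emph{Averaging.} Let $d\nu$ be the uniform probability measure on the unit sphere. The angle $\phi\in[0,\frac\pi2]$ between $\nu$ and a fixed line has density proportional to $\sin^{d-2}\phi$. By the symmetry $\phi\mapsto\frac\pi2-\phi$,
$$
\int_0^{\frac\pi2}\cos^d\phi\,\sin^{d-2}\phi\,d\phi=\frac12\int_0^{\frac\pi2}(\cos\phi\sin\phi)^{d-2}d\phi=2^{1-d}\int_0^{\frac\pi2}\sin^{d-2}\phi\,d\phi .
$$
Thus $\int|\nu\cdot y|^dd\nu=2^{1-d}|y|^d$ for $y\in\R^d$. Since $q>d$, it follows that
$$
|y|\leq2^{1-\frac1d}\Bigl(\int|\nu\cdot y|^qd\nu\Bigr)^{\frac1q}.
$$
Take $y=\nabla GF$. Fubini's theorem and \eqref{dir} give $[V|\nabla GF|]\leq2^{-\frac1d}\sigma[F]$. We choose $\sigma=2^{\frac1{2d}}$. \qed

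\section{Some corollaries of Theorem \ref{thm2}}

In this section $b$ and $\{b_m\}$ are as in Theorem \ref{thm1}, $q\in\,]d,\delta^{-\frac12}[$, and $\lambda$ is taken from Theorem \ref{thm2}. We will use two simple facts.

First, let $\Pp$ be a weak solution with some drift $a$, starting at $(s,x)$. If $r\in[s,T]$, $\xi$ is bounded and $\mathcal B_r$-measurable, and $F$ is bounded, then
\begin{equation}
\label{ito}
\E\Bigl[\xi\int_r^T(F+a\cdot\nabla GF)(t,\omega_t)dt\Bigr]=\E\bigl[\xi\,GF(r,\omega_r)\bigr].
\end{equation}
For $F\in\mathcal D$ this is It\^o's formula for $GF$. The general case follows by the monotone class theorem, because $G$ and $\nabla G$ preserve bounded pointwise convergence and $\E\int_s^T|a(t,\omega_t)|dt<\infty$.

Second, let $\mu_1$, $\mu_2$ be Radon measures on $Q$. If $\|F\|_{L^1(\mu_1)}\leq c\|F\|_{L^q(\mu_2)}$ for $F\in\mathcal D$, then the same holds for all Borel $F$. Indeed, a bounded compactly supported $F$ is the $(\mu_1+\mu_2)$-a.e.\,limit of uniformly bounded test functions supported in one compact set, and monotone convergence does the rest. We refer to this as extension \emph{by density}.

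\begin{corollary}[Krylov-type bound]
\label{cor1}
Let $\mathsf f\in\mathbf F_\beta$. For all $m$, $s$, $x$ and $F$,
\begin{equation}
\label{kr_m}
\E^m_{s,x}\int_s^T|F(t,\omega_t)|dt\leq c\Bigl(\int_0^T\bigl\langle\rho_x(1+|\mathsf f|)^{2-q}|F|^q\bigr\rangle dt\Bigr)^{\frac1q}.
\end{equation}
The constant $c$ depends only on $d$, $q$, $\delta$, $\beta$, $T$ and an upper bound on $\int_0^T(g+g_\beta)dt$.
\end{corollary}

Note that for $F=|\mathsf f|h$ the right-hand side is at most $c\|\mathsf f|h|^{\frac q2}\sqrt{\rho_x}\|_{L^2(Q)}^{2/q}$.

\begin{proof}
We may assume that $F$ is bounded and non-negative. Take $w=\rho_x$ and
$$
V^2:=1+|b_m|^2+\varepsilon|\mathsf f|^2,\qquad\varepsilon:=(q^{-2}-\delta)/\beta .
$$
Then \eqref{V} holds with $g_V=1+g+\varepsilon g_\beta$. Put $KF:=-b_m\cdot\nabla GF$ and $\mu(F):=\E^m_{s,x}\int_s^TF(t,\omega_t)dt$. Identity \eqref{ito} reads $\mu(F)=GF(s,x)+\mu(KF)$, so
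$$
\mu(F)=\sum_{j=0}^{n-1}GK^jF(s,x)+\mu(K^nF).
$$
Since $b_m$ is bounded and $\|\nabla e^{\tau\Delta}f\|_\infty\leq C\tau^{-\frac12}\|f\|_\infty$, the operator $K$ is a strict contraction for the norm $\sup_Qe^{kt}|F|$ if $k=k(m)$ is large. Therefore $\mu(K^nF)\to0$. By Proposition \ref{prop1} and Theorem \ref{thm2},
$$
\mu(F)\leq C\sum_{j\geq0}[K^jF]\leq C\sum_{j\geq0}2^{-\frac j{2d}}[F].
$$
This implies \eqref{kr_m}, because $1+|\mathsf f|\leq(1+\varepsilon^{-\frac12})V$.
\end{proof}

\begin{corollary}[Uniqueness]
\label{cor2}
At most one weak solution starting at $(s,x)$ satisfies \eqref{kr}, with the time integral taken over $[s,T]$, for $\mathsf f=1$ and $\mathsf f=b$, some $c$ and all $h\in\mathcal D$.
\end{corollary}

\begin{proof}
Take $w=1$ and $V^2:=1+|b|^2$. Let $\mathcal X$ be the weighted $L^q$ space with norm $[\,\cdot\,]$; the set $\mathcal D$ is dense in it. By Theorem \ref{thm2}, $b\cdot\nabla G$ extends from $\mathcal D$ to an operator on $\mathcal X$ of norm less than $1$. Hence $(1+b\cdot\nabla G)\mathcal D$ is dense in $\mathcal X$.

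Let $\Pp$, $\Pp'$ be two such solutions. By density, their bounds hold for all Borel $h$. Taking $h=F/V$, we see that for either solution the expectation of $\int_s^T|F(t,\omega_t)|dt$ is at most $2c[F]$.

Suppose that $(\omega_{t_0},\dots,\omega_{t_k})$, where $s=t_0\leq\dots\leq t_k$, has the same law under $\Pp$ and $\Pp'$. This is true for $k=0$. For a bounded function $\xi$ of this vector, the functional
$$
\ell(F):=(\E-\E')\Bigl[\xi\int_{t_k}^TF(t,\omega_t)dt\Bigr]
$$
is continuous on $\mathcal X$. By \eqref{ito}, it vanishes on $(1+b\cdot\nabla G)\mathcal D$. So $\ell=0$. Taking $F(t,y)=\chi(t)f(y)\in\mathcal D$ and using the continuity of paths, we obtain $\E[\xi f(\omega_t)]=\E'[\xi f(\omega_t)]$ for all $t\in[t_k,T]$. By induction, all finite-dimensional distributions agree.
\end{proof}

\begin{corollary}[Existence and convergence]
\label{cor3}
For every $(s,x)\in[0,T]\times\R^d$ there is a weak solution $\Pp_{s,x}$ starting at $(s,x)$ that satisfies \eqref{kr_m} for all $\mathsf f$ and $q$ as above. If $(s_m,x_m)\to(s,x)$, then $\Pp^m_{s_m,x_m}\to\Pp_{s,x}$ weakly.
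\end{corollary}

\begin{proof}
Write $\Pp^m:=\Pp^m_{s_m,x_m}$. By \eqref{fb}, the integrals of $|b_n|^2$ and $|b|^2$ over $[0,T]\times B(y,1)$ are bounded uniformly in $n$ and $y$. Together with $\theta>\frac d2$ and the convergence in $L^2_{\loc}$, this gives
$$
\varepsilon_n:=\|(b-b_n)\sqrt{\rho_x}\|_{L^2(Q)}^{\frac2q}\to0 .
$$
Apply \eqref{kr_m} to $F=\mathsf f=|b_m-b_n|$, which satisfies \eqref{fb} with $4\delta$ and $4g$. Since $\rho_{x_m}\leq C\rho_x$, we get
\begin{equation}
\label{err}
\limsup_m\E^m\int_{s_m}^T|b_m-b_n|(t,\omega_t)dt\leq C\varepsilon_n.
\end{equation}

1.~\emph{Tightness.} Under $\Pp^m$ the path equals $x_m$ up to time $s_m$, and for $s_m\leq r\leq t$
$$
|\omega_t-\omega_r|\leq(t-r)\sup|b_n|+\sqrt2|W_t-W_r|+\int_{s_m}^T|b_m-b_n|(\tau,\omega_\tau)d\tau .
$$
Thus $\lim_{\alpha\downarrow0}\limsup_m\E^m\sup_{|t-r|\leq\alpha}|\omega_t-\omega_r|\leq C\varepsilon_n$ for every $n$. So this limit is zero, and $\{\Pp^m\}$ is tight.

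2.~\emph{Limit points.} Let $\Pp$ be the limit of a subsequence. Then $\omega_t=x$ for $t\leq s$, $\Pp$-a.s. Estimate \eqref{kr_m} passes to $\Pp$ for $F\in\mathcal D$, and then, by density, for all $F$. In particular,
\begin{equation}
\label{err2}
\E\int_s^T|b-b_n|(t,\omega_t)dt\leq C\varepsilon_n,
\end{equation}
so $\E\int_s^T|b(t,\omega_t)|dt<\infty$. Fix $s<r<t\leq T$, $k\in\R^d$, and a bounded continuous $\mathcal B_r$-measurable $\xi$. For a vector field $a$, put
$$
\Phi(a):=\xi\cdot\Bigl(\exp\Bigl[ik\cdot\Bigl(\omega_t-\omega_r+\int_r^ta(\tau,\omega_\tau)d\tau\Bigr)\Bigr]-e^{-|k|^2(t-r)}\Bigr).
$$
We have $\E^m\Phi(b_m)=0$ for large $m$. By \eqref{err}, $\limsup_m|\E^m\Phi(b_n)|\leq C\varepsilon_n$. Since $\Phi(b_n)$ is a bounded continuous function of the path, $|\E\Phi(b_n)|\leq C\varepsilon_n$. Letting $n\to\infty$ and using \eqref{err2}, we get $\E\Phi(b)=0$. So the continuous adapted process $W$ in the definition of a weak solution is a Brownian motion, and $\Pp$ is a weak solution.

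By Corollary \ref{cor2}, $\Pp$ depends neither on the subsequence nor on the choice of $(s_m,x_m)\to(s,x)$. We denote it by $\Pp_{s,x}$. The convergence of the whole sequence follows.
\end{proof}

\section{Proof of Theorem \ref{thm1}(\textit{i})}
\label{i_sect}

\textbf{1.}~Let $f\in C_\infty$. On the set $\{0\leq s\leq t\leq T\}\times\R^d$ consider the functions
$$
\psi_m(s,t,x):=P^{s,t}(b_m)f(x),\qquad\psi(s,t,x):=P^{s,t}f(x):=\E_{s,x}f(\omega_t).
$$
By Corollary \ref{cor3}, $\psi_m(p_m)\to\psi(p)$ whenever $p_m\to p$. On a metric space, this property implies that $\psi$ is continuous and that $\psi_m\to\psi$ uniformly on compact sets.

Next, \eqref{kr_m} with $F=\mathsf f=|b_m|$ and \eqref{fb} with $\varphi=\sqrt{\rho_x}$ give $\E^m_{s,x}|\omega_t-x|\leq C$, uniformly in $m$, $s$, $t$, $x$. Therefore
$$
|\psi_m(s,t,x)|\leq\sup_{|y|\geq|x|/2}|f(y)|+2C|x|^{-1}\|f\|_\infty .
$$
It follows that $\psi_m\to\psi$ uniformly, and that $\psi$ is uniformly continuous and vanishes at infinity. In other words, $P^{s,t}(b_m)\to P^{s,t}$ strongly in $C_\infty$, uniformly in $(s,t)$, and $P^{s,t}$ is strongly continuous. Positivity, contractivity and the composition rule pass to the limit.

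Our hypotheses on $[0,T]$ are invariant under time reversal, and $T$ is arbitrary. In view of \eqref{rev}, this proves the first assertion of (\textit{i}) and shows that $P^{s,t}=P^{s,t}(b)$.

\medskip

\textbf{2.}~The assertions about \eqref{CP} follow from the usual $L^2$ energy inequality.

\begin{lemma}
\label{lem1}
Let $a$ satisfy \eqref{fb} with $\delta<\frac12$, and let $u\in C([s,\infty[,L^2_{\loc})$ be a weak solution of {\rm(}${\rm CP}_a${\rm)}. Let $\eta\in C^\infty(\R^d)$ be such that $(|\eta|+|\nabla\eta|)u\in L^2([s,T]\times\R^d)$. Then
$$
\sup_{[s,T]}\|\eta u\|_2^2+\int_s^T\|\nabla(\eta u)\|_2^2dt\leq C\Bigl(\|\eta u(s)\|_2^2+\int_s^T\|u\nabla\eta\|_2^2dt\Bigr),
$$
where $C$ depends only on $\delta$ and $\int_0^Tg\,dt$.
\end{lemma}

\begin{proof}
By a cutoff, we may assume that $\eta\in C_c^\infty$. Let $v:=\eta u$, and let $J$ be convolution in $x$ with an even mollifier. For $t>s$ the equation gives
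$$
\tfrac12\bigl(\|Jv\|_2^2\bigr)'=-\langle\nabla u\cdot\nabla(\eta J^2v)\rangle-\langle\eta\nabla u\cdot aJ^2v\rangle .
$$
Fix $s'>s$ and let the mollifier shrink. Then $J^2v\to v$ in $L^2([s',T],W^{1,2})$. Also $aJ^2v\to av$ in $L^2([s',T]\times\R^d)$, by \eqref{fb} and dominated convergence. Hence
\begin{align*}
\tfrac12\bigl(\|v\|_2^2\bigr)'+\|\nabla v\|_2^2&=\|u\nabla\eta\|_2^2-\langle(\nabla v-u\nabla\eta)\cdot av\rangle\\
&\leq\tfrac32\|u\nabla\eta\|_2^2+\bigl(\tfrac12+\delta\bigr)\|\nabla v\|_2^2+g\|v\|_2^2 .
\end{align*}
Apply Gronwall's lemma and let $s'\downarrow s$.
\end{proof}

Let $u_m(t):=U^{t,s}(b_m)f$. By Step 1, $u_m\to u$ uniformly on $[s,T]\times\R^d$. By the lemma, $\nabla u_m$ is bounded in $L^2([s,T]\times B(0,R))$ for every $R$, so it converges there weakly to $\nabla u$. Since $b_m\to b$ strongly in the same space, we can pass to the limit in the equation. Thus $u$ is a weak solution of \eqref{CP}.

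Suppose in addition that $f\in L^2$. Apply the lemma to $u$ with $\eta(y)=(1+\epsilon|y|^2)^{-d}$. For small $\epsilon$ the last term is absorbed by the left-hand side, and $\epsilon\downarrow0$ gives $\sup_{[s,T]}\|u\|_2<\infty$. Next, take $\eta(y)=\eta_1(y/R)$, where $\eta_1$ vanishes near the origin and equals $1$ outside the unit ball. We get $\sup_{[s,T]}\|\mathbf 1_{\{|y|>R\}}u\|_2\to0$ as $R\to\infty$. Since $u$ is continuous, $u\in C([s,T],L^2)$. Finally, the lemma with $\eta=1$, applied to the difference of two weak solutions in this class, gives uniqueness. \qed

\section{Proof of Theorem \ref{thm1}(\textit{ii}), (\textit{iii})}

Put $\Pp_x:=\Pp_{0,x}$. By Corollary \ref{cor3}, this is a weak solution. It satisfies \eqref{kr_m}, and hence both forms of \eqref{kr}.

Let $r\leq t$, $f\in C_\infty$, and let $\xi$ be bounded, continuous and $\mathcal B_r$-measurable. Then
$$
\E^m_{0,x}[\xi f(\omega_t)]=\E^m_{0,x}\bigl[\xi\,P^{r,t}(b_m)f(\omega_r)\bigr].
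$$
The measures converge weakly, and $P^{r,t}(b_m)f\to P^{r,t}f$ uniformly by Section \ref{i_sect}. So the identity passes to the limit: $\Pp_x$ is Markov with transition family $P^{r,t}$.

Both statements of (\textit{iii}) now follow from Corollary \ref{cor2}. In particular, the constant in \eqref{kr} may be computed with the approximation of Section \ref{approx_sect}, so it depends only on the quantities listed in (\textit{ii}). This completes the proof of Theorem \ref{thm1}. \qed

\begin{remark}
\label{rem_range}
Theorem \ref{thm1} remains valid for $\delta<4d^{-2}$ and $q\in\,]d,2\delta^{-\frac12}[$.

To see this, replace $q^{-2}$ in \eqref{V}, and in the definition of $\varepsilon$ in the proof of Corollary \ref{cor1}, by some $\delta'\in\,]\delta,4q^{-2}[$. In the proof of Theorem \ref{thm2}, take $v:=GF$ and the full gradient $z:=\nabla v$, and use the test function of \cite{KS}. Let $(\cdot,\cdot)$ and $\|\cdot\|$ refer to $L^2(w|z|^{q-2}dx)$. Put $N:=\|z\|$ and $M:=\|\nabla|z|\|$, and define $Y$ on $\{z\neq0\}$ by
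$$
\nabla\cdot(w|z|^{q-2}z)=(q-1)w|z|^{q-2}Y .
$$
Expanding the divergence gives the first inequality below, and integrating by parts twice gives the second:
\begin{align*}
(\Delta v,Y)&\geq(q-1)\|Y\|^2-\bigl((q-2)M+LN\bigr)\|Y\|,\\
(q-1)(\Delta v,Y)&=-\langle w|z|^{q-2}z\cdot\Delta z\rangle\geq(q-1)M^2-LNM .
\end{align*}
Adding them, we find $(\Delta v,Y)\geq\frac12(M^2+\|Y\|^2)-\frac LqN(M+\|Y\|)$. By the equation, $(N^2)'=q(q-1)(\Delta v+F,Y)$. Minimizing over $\|Y\|$, and writing $A:=\frac q2M$, $B:=\frac q2\|F\|$, we obtain
$$
\frac{q'}2(N^2)'\geq A^2-LNA-\bigl(B+\tfrac L2N\bigr)^2 .
$$
With this in place of \eqref{en}, Step 2 gives $[V|\nabla GF|]\leq\frac\sigma2q\sqrt{\delta'}\,[F]$. This is a strict contraction for $\sigma$ close to $1$. The rest of the proof uses only the contraction property, $q>d$ and $\delta<\frac12$.
\end{remark}

\begin{thebibliography}{BFGM}

\bibitem[BC]{BC} R.\,F.\,Bass and Z.-Q.\,Chen, Brownian motion with singular drift, \emph{Ann. Probab.} \textbf{31} (2003), 791--817.

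\bibitem[BFGM]{BFGM} L.\,Beck, F.\,Flandoli, M.\,Gubinelli and M.\,Maurelli, Stochastic ODEs and stochastic linear PDEs with critical drift: regularity, duality and uniqueness, \emph{Electron. J. Probab.} \textbf{24} (2019), no.\,136.

\bibitem[BK]{BK} S.\,E.\,Boutiah and D.\,Kinzebulatov, Strong solutions of SDEs with critical discontinuities in diffusion coefficients, arXiv:2608.28528.

\bibitem[Ki1]{Ki1} D.\,Kinzebulatov, Feller evolution families and parabolic equations with form-bounded vector fields, arXiv:1407.4861.

\bibitem[Ki2]{Ki2} D.\,Kinzebulatov, $\mathcal W^{\alpha,p}$ and $C^{0,\gamma}$ regularity of solutions to $(\mu-\Delta+b\cdot\nabla)u=f$ with form-bounded vector fields, arXiv:1807.07597.

\bibitem[Ki3]{Ki3} D.\,Kinzebulatov, Parabolic equations and SDEs with time-inhomogeneous Morrey drift, arXiv:2301.13805.

\bibitem[Ki4]{Ki4} D.\,Kinzebulatov, Form-boundedness and SDEs with singular drift, arXiv:2305.00146.

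\bibitem[KM]{KM} D.\,Kinzebulatov and K.\,R.\,Madou, Stochastic equations with time-dependent singular drift, arXiv:2105.07312.

\bibitem[KiS1]{KiS1} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Sharp solvability for singular SDEs, arXiv:2110.11232.

\bibitem[KiS2]{KiS2} D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov, Remarks on parabolic Kolmogorov operator, arXiv:2303.03993.

\bibitem[KY]{KY} D.\,Kinzebulatov and C.\,Yue, Non-local SDEs, critical drifts and local blow-ups, arXiv:2606.02786.

\bibitem[KS]{KS} V.\,F.\,Kovalenko and Yu.\,A.\,Sem\"enov, $C_0$-semigroups in $L^p(\R^d)$ and $\hat C(\R^d)$ spaces generated by the differential expression $\Delta+b\cdot\nabla$, \emph{Teor. Veroyatnost. i Primenen.} \textbf{35} (1990), 449--458.

\bibitem[KR]{KR} N.\,V.\,Krylov and M.\,R\"ockner, Strong solutions of stochastic equations with singular time dependent drift, \emph{Probab. Theory Related Fields} \textbf{131} (2005), 154--196.

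\bibitem[LZ]{LZ} D.\,Luo and G.\,Zhao, Strong solvability and its failure for critical SDEs, arXiv:2610.41128.

\bibitem[P]{P} N.\,I.\,Portenko, \emph{Generalized Diffusion Processes}, Amer. Math. Soc., 1990.

\bibitem[RZ]{RZ} M.\,R\"ockner and G.\,Zhao, SDEs with critical time dependent drifts: weak solutions, arXiv:2012.04161.

\bibitem[SV]{SV} D.\,W.\,Stroock and S.\,R.\,S.\,Varadhan, \emph{Multidimensional Diffusion Processes}, Springer, 1979.

\end{thebibliography}

\end{document}
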